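# When is the Wasserstein capacity formula exact? A sharp criterion for perceptrons with constrained weight distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong, Sorscher, Lee and Sompolinsky predicted, assuming replica symmetry, that prescribing the distribution of a perceptron's weights multiplies Gardner's capacity by $(1-W_2^2/2)^2$. Here $W_2$ is the Wasserstein distance from that distribution to the standard normal. We determine exactly when this is true, for every distribution, every margin $\kappa$ and any number of synaptic populations. If $T$ is the optimal transport map and $Z$ is standard normal, the formula holds if and only if $\mathbb E\,T'(Z)^2\le \mathbb E[(\kappa-Z)^2\mid Z<\kappa]$. In that case a polynomial-time algorithm reaches capacity, and otherwise the capacity is strictly smaller. At zero margin the formula holds for lognormal weights exactly when $\sigma\le1$, and it fails for every centered non-Gaussian distribution. An analogous criterion decides the teacher–student prediction.

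## I. Introduction

Cortical synapses have strongly non-Gaussian strengths, often close to lognormal. Zhong, Sorscher, Lee and Sompolinsky [1] asked how many random associations a perceptron can store when its weights must follow a prescribed distribution $q$. Their replica-symmetric (RS) answer is

$$\alpha_{\rm RS}=\alpha_0(\kappa)\Big(1-\tfrac12W_2\big(q,\mathcal N(0,1)\big)^2\Big)^2,\tag{1}$$

where $\alpha_0$ is Gardner's unconstrained capacity [2]. The constraint is not convex, and (1) is known to be wrong for binary weights. Simulations in [1] suggested that, for bimodal distributions, it breaks down only very near the binary limit. The range of validity was left open.

Gardner's formula is proved for $\kappa\ge0$ [3, 4], and the zero-margin capacity of the binary perceptron is known [5]. Variational formulas for the free energy have recently been established for spherical and binary weights [6]. For arbitrary priors on a sphere, Camilli, Contucci, Gerace and Mingione [7] give upper bounds on the free energy, which they match for log-concave product priors. Closest to our question, Vilucchio et al. [8] prove RS formulas for non-convex regression with weakly convex, pseudo-Lipschitz losses and penalties. They assume a strict de Almeida–Thouless (AT) stability condition [9] and do not prove that it is necessary. In mixed $p$-spin models, conditions of this type need not even be sufficient [10]. None of these works decides (1).

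In this paper we show that one explicit inequality is necessary and sufficient for (1), with no regularity assumption on $q$. For sufficiency we follow [8] and pair an upper bound of Gordon type with message passing. For necessity we compare the perceptron with a mixed $p$-spin glass whose covariance is built from the constraint violations. The comparison replaces patterns one at a time under the Ghirlanda–Guerra identities, as in [7]. We then perturb Guerra's one-step bound [11] around the RS point, as Toninelli did for the Sherrington–Kirkpatrick model [12].

Section II states the criterion and Section III gives the algorithm. Section IV treats lognormal weights and Section V treats generalization. The main proofs are in the Appendix.

## II. Capacity

### II.1 The constrained storage problem

There are $P$ patterns $\xi^\mu\in\mathbb R^N$ with independent standard normal entries and independent labels $\zeta^\mu=\pm1$, where $P/N\to\alpha$. Let $G$ have rows $\zeta^\mu\xi^\mu/\sqrt N$. A vector with $\|w\|^2=N$ is a *solution* at margin $\kappa\in\mathbb R$ if $Gw\ge\kappa$ coordinatewise.

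Each synapse carries a deterministic tag $a_i\in\mathbb R$. The target is the law $\Pi$ of a pair $(A,W)$ with $\mathbb EW^2=1$, and the empirical law of the tags converges weakly to that of $A$. A constant tag gives a single distribution $q$. Finitely many tags give populations with fractions $g_a$ and distributions $q_a$.

Let $\hat\Pi_w$ be the empirical law of $(a_i,w_i)$, let $d$ be the bounded-Lipschitz metric, and put

$$\Sigma_N(\epsilon)=\{w:\ \|w\|^2=N,\ d(\hat\Pi_w,\Pi)\le\epsilon\}.$$

A load $\alpha$ is *attainable* if, for every $\epsilon>0$, the set $\Sigma_N(\epsilon)$ contains a solution with probability tending to one (w.h.p.). Letting $\epsilon\to0$ slowly recovers the requirement of [1] that the empirical distribution converge. A load is *excluded* if, for some $\epsilon>0$, w.h.p. the set contains no solution. Let $\alpha_-$ be the supremum of attainable loads (zero if there are none), and let $\alpha_+$ be the infimum of excluded loads.

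### II.2 A sharp criterion

Throughout, $Z$ and $H$ are independent standard normals with density $\varphi$ and distribution function $\Phi$. We write $Z_s$ and $H_s$ for copies having correlation $s$ with them. If $Q_a$ is the distribution function of $W$ given $A=a$, the optimal transport map is $T(a,z)=Q_a^{-1}(\Phi(z))$. Define

$$u=\mathbb E[Z\,T(A,Z)],\qquad \mathcal D=\mathbb E[(\partial_zT(A,Z))^2],\qquad \nu^2=\mathbb E(\kappa-H)_+^2=\frac1{\alpha_0(\kappa)},$$

with $\mathcal D=\infty$ unless $T(A,\cdot)$ is almost surely absolutely continuous. Set

$$\alpha_{\rm RS}=\frac{u^2}{\nu^2},\qquad \Lambda=\frac{\mathcal D\,\Phi(\kappa)}{\nu^2}.\tag{2}$$

For one population $u=1-W_2^2/2$, so $\alpha_{\rm RS}$ is (1). For several populations it is the corresponding formula of [1].

The quantitative bounds use the correlation functions

$$k(s)=\mathbb E[T(A,Z)T(A,Z_s)],\qquad p(s)=\nu^{-2}\,\mathbb E[(\kappa-H)_+(\kappa-H_s)_+],$$

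and, for $p(0)<t<1$, the integrals

$$I(t)=\int_t^1\sqrt{1-k(v)}\,dv,\qquad J(t)=\int_t^1\big(p^{-1}(v)-k(v)\big)\,dv.$$

**Theorem 1.** *For every $\Pi$ and every $\kappa\in\mathbb R$:*

*(a) $\ \alpha_{\rm RS}\min\{1,1/\Lambda\}\le\alpha_-\le\alpha_+\le\alpha_{\rm RS}$.*

*(b) If $\Lambda>1$, then $\alpha_+<\alpha_{\rm RS}$. Hence the RS formula is the capacity if and only if*

$$\mathcal D\le 1+\kappa^2+\kappa\,\frac{\varphi(\kappa)}{\Phi(\kappa)}.\tag{3}$$

*(c) If $\Lambda>1$, then $\alpha_-\ge\alpha_{\rm RS}\,(1-C_\kappa(\Lambda-1)^3)$, where $C_\kappa$ depends only on $\kappa$. Also, $J(t)>0$ for $t$ near 1. If $T$ is $\ell$-Lipschitz in $z$, every $t$ with $J(t)>0$ gives*

$$\alpha_+\le\alpha_0(\kappa)\Big(u-\frac{J(t)^2}{8\ell\,I(t)^2}\Big)^2.\tag{4}$$

The inequality $\alpha_+\le\alpha_{\rm RS}$ also follows from Gordon's theorem by the method of [4]. Part (b) requires a stronger comparison.

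### II.3 Geometrical interpretation

When $\mathcal D<\infty$, integration by parts gives $u=\mathbb E\,\partial_zT$. So the value of the RS formula depends on the mean stretching of the transport map, and its validity depends on the mean-square stretching.

**Corollary 1.** *Consider one population with distribution $q$.*

1. *If $0<\mathcal D<\infty$, there is a unique $\kappa_*$ such that (1) holds exactly for $\kappa\ge\kappa_*$.*
2. *If the support of $q$ is not an interval, (1) fails at every margin.*
3. *If $q$ has mean zero and is not Gaussian, (1) fails at every $\kappa\le0$.*

*Proof.* The right side of (3) is the second moment of the density proportional to $e^{\kappa y-y^2/2}$ on $y>0$. By monotone likelihood ratios it increases continuously from $0$ to $\infty$, and it equals 1 at $\kappa=0$. This gives 1. A gap in the support makes $T$ jump, so $\mathcal D=\infty$, which gives 2. For 3, the Gaussian Poincaré inequality gives $\mathcal D\ge\operatorname{Var}T=1$, with equality only for linear $T$. ∎

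Some zero-margin examples follow.

| $q$ | $\mathcal D$ | $\alpha_{\rm RS}$ | True capacity |
|---|---|---|---|
| $\mathcal N(\sqrt{1-\sigma^2},\sigma^2)$ | $\sigma^2$ | $2\sigma^2$ | equal |
| uniform on $[0,\sqrt3]$ | $\sqrt3/(2\pi)$ | $3/(2\pi)$ | equal |
| uniform on $[-\sqrt3,\sqrt3]$ | $2\sqrt3/\pi$ | $6/\pi$ | in $[\sqrt3,\,6/\pi)$ |
| lognormal | $\sigma^2$ | $2\sigma^2e^{-\sigma^2}$ | equal iff $\sigma\le1$ |

For the symmetric two-Gaussian mixtures of [1], the zero-margin formula fails at *every* positive separation, not only near the binary limit. The cubic bound in Theorem 1(c) shows that such a failure can be very small.

## III. Optimal transport and a learning algorithm

The algorithm is an approximate message-passing iteration in the style of Bolthausen [13], with the transport map acting on the synapses. Fix a function $f(h)\ge(\kappa-h)_+$ and a number $\rho\in(0,1]$. Let $F(a,y,z)$ be a smooth approximation to $T(a,\rho z+\sqrt{1-\rho^2}\,y)$ with $\mathbb EF^2=1$. Draw independent standard normal vectors $y$ and $g^1$, put $\lambda^0=0$, and iterate

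$$w^n=F(a,y,g^n),\quad h^n=Gw^n-b\lambda^{n-1},\quad \lambda^n=c\,f(h^n),\quad g^{n+1}=G^{\top}\lambda^n-b'w^n.\tag{5}$$

Here $b=\mathbb E\,\partial_zF$, $c=(\alpha\,\mathbb Ef^2)^{-1/2}$ and $b'=\alpha c\,\mathbb Ef'$. The frozen noise $y$ lowers the stretching of the map without changing the weight distribution. A final convex program removes the remaining violations.

**Theorem 2.** *Let $\alpha<\alpha_{\rm RS}\min\{1,1/\Lambda\}$ and $\epsilon>0$. A number of iterations of (5) independent of $N$, followed by one convex quadratic program, w.h.p. yields a solution in $\Sigma_N(\epsilon)$. If $W\ge0$, the solution has no negative coordinate.*

Thus, whenever the RS formula is correct, every load below capacity can be stored in polynomial time.

## IV. Balanced lognormal distributions

Take excitatory and inhibitory populations $a\in\{E,I\}$ with lognormal magnitudes, so that $T(a,z)=e^{\mu_a+\sigma_az}$. The sign of a population can be absorbed into the patterns. Since $\partial_zT=\sigma_aT$,

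$$\mathcal D=\sum_a g_a\langle (w^a)^2\rangle\,\sigma_a^2 .$$

The coefficients of $\sigma_a^2$ sum to one. For the auditory-cortex values used in [1], $\sigma_E=0.833$ and $\sigma_I=0.899$, we get $\mathcal D<0.81$. The predicted capacity is therefore exact for all $\kappa\ge0$.

**Corollary 2.** *Fix $g_E\in(0,1)$ and impose the balance condition $g_E\langle w^E\rangle=g_I\langle w^I\rangle$. Every maximizer $(\sigma_E,\sigma_I)$ of $\alpha_{\rm RS}$ has $\mathcal D=1$. For $\kappa\ge0$, these are exactly the maximizers of the true capacity.*

*Proof.* With $x_a=e^{\sigma_a^2}/g_a$, balance and normalization give

$$u^2=\frac{(\sigma_E+\sigma_I)^2}{x_E+x_I},\qquad \mathcal D=\frac{\sigma_E^2x_E+\sigma_I^2x_I}{x_E+x_I}.$$

The function $u^2$ vanishes at infinity and increases on entering the quadrant from either axis, so its maximum is interior. There,

$$\frac1{\sigma_E+\sigma_I}=\frac{\sigma_ax_a}{x_E+x_I}\quad\text{for both }a.$$

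Multiplying by $\sigma_a$ and summing gives $\mathcal D=1$. By Theorem 1, $\alpha_\pm\le\alpha_{\rm RS}$ everywhere, with equality at these points. ∎

At zero margin, the optimum predicted in [1] thus lies exactly on the boundary of the RS phase.

## V. Generalization performance

Let the tag vector $a$ be a teacher, with $\|a\|^2=N$ and limiting distribution $q_0$ of second moment one. The labels are $\zeta^\mu=\operatorname{sgn}(a\cdot\xi^\mu/\sqrt N+\eta^\mu)$, with independent noise $\eta^\mu\sim\mathcal N(0,\sigma^2)$. Assume $\sigma>0$ or $\kappa>0$. Only the marginal distribution $q$ of the student is prescribed, and it is not a point mass. Define $\alpha_\pm$ as before, with this constraint.

Let $S$ have the law of $\zeta^\mu a\cdot\xi^\mu/\sqrt N$. For a coupling $\Pi$ of $q_0$ and $q$, put $R=\mathbb E[AW]$ and $Y_R=RS+\sqrt{1-R^2}\,H$, and define

$$\alpha_{\rm RS}(\Pi)=\frac{u(\Pi)^2}{\mathbb E(\kappa-Y_R)_+^2},\qquad \Lambda(\Pi)=\frac{\mathcal D(\Pi)\,\mathbb P(Y_R<\kappa)}{\mathbb E(\kappa-Y_R)_+^2},\qquad \alpha_g=\max_\Pi\alpha_{\rm RS}(\Pi).$$

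**Theorem 3.** *Always $\alpha_+\le\alpha_g$. If some maximizer has $\Lambda\le1$, then $\alpha_-=\alpha_+=\alpha_g$. Otherwise $\alpha_+<\alpha_g$.*

*Suppose all maximizers have the same overlap $R_*$. For each $\delta>0$ there are $\alpha'<\alpha_g$ and $\epsilon>0$ such that, at loads above $\alpha'$, w.h.p. every solution with distribution within $\epsilon$ of $q$ satisfies $|a\cdot w/N-R_*|<\delta$.*

The overlap determines the generalization error $\pi^{-1}\arccos(R/\sqrt{1+\sigma^2})$.

To relate this to [1], note that a maximizer maximizes $\mathbb E[ZW]$ at fixed $R$. If $R$ is interior to its range, a supporting line gives $\omega$ such that $W$ is the increasing function of $Z+\omega A$ with distribution $q$. This is the student map of [1], and $u^2=\alpha\,\mathbb E(\kappa-Y_R)_+^2$ is their zero-volume equation.

If $q$ is an atom at zero plus a lognormal, this map leaves zero like $\exp(-C\sqrt{\log(1/\delta)})$ at distance $\delta$. It is then not Hölder-$\frac12$, so $\mathcal D=\infty$. This is consistent with the mismatch between theory and simulation that [1] reports for sparse distributions.

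## VI. Summary and Discussion

The Wasserstein formula is always an upper bound, and it is exact precisely under (3). Its region of validity contains the measured cortical parameters and the optimal balanced lognormals. At zero margin it contains no centered distribution except the Gaussian.

For $\Lambda>1$ we have bounded the capacity from both sides but have not computed it. We have also not analyzed the DisCo-SGD algorithm of [1], or non-Gaussian patterns.

## VII. Appendix

### Preliminaries

To cover Section V, we let the margins $K_\mu$ be independent copies of a sub-Gaussian variable $K$, independent of $G$. In the definitions of $\nu$, $p$ and $\Lambda$, replace $\kappa$ by $K$ and $\Phi(\kappa)$ by $\mathbb P(H<K)$. Write $R(w,w')=w\cdot w'/N$.

Hermite expansion shows that $k$ and $p$ have nonnegative Taylor coefficients, and that

$$k(1)=p(1)=1,\qquad k'(1)=\mathcal D,\qquad p'(1)=\mathbb P(H<K)/\nu^2 .$$

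It also gives, for $s\in[-1,1]$ and any function $\psi$, possibly depending on a tag,

$$\mathbb E\big(\psi(Z)-\psi(Z_s)\big)^2\le\mathbb E\psi'(Z)^2\;\mathbb E(Z-Z_s)^2.\tag{6}$$

We use the following standard results.

**(F1) Gaussian comparison [14].** For compact subsets $\mathcal U,\mathcal V$ of unit spheres and standard normal vectors $g,h$,

$$\sqrt N\,\mathbb E\min_{\lambda\in\mathcal U}\max_{x\in\mathcal V}\lambda^\top Gx\ge\mathbb E\max_{\mathcal V}g\cdot x-\mathbb E\max_{\mathcal U}h\cdot\lambda .$$

By Slepian's inequality, raising the covariances of a Gaussian vector at fixed means and variances lowers its expected maximum.

**(F2) State evolution [15].** Run (5) for a fixed number of steps with Lipschitz nonlinearities. Empirical averages of quadratic-growth pseudo-Lipschitz functions of the $g^n$, or of the $h^n$, converge in probability to expectations over centered Gaussian families. These families are independent of the tags, $y$ and the margins, and satisfy

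$$\mathbb Eh^nh^l=\mathbb EF(g^n)F(g^l),\qquad \mathbb Eg^{n+1}g^{l+1}=\alpha c^2\,\mathbb Ef(h^n)f(h^l).$$

**(F3) Ghirlanda–Guerra identities [16, Theorems 3.2 and 2.13–2.17].** Add $s_N\sum_{n\ge1}2^{-n}x_n\mathsf g_n(w)$ to a random Hamiltonian on a finite subset of the sphere. Here the $\mathsf g_n$ are independent centered Gaussian processes with covariance $R^n$, and the $x_n$ are independent and uniform on $[1,2]$. Suppose $s_N\to\infty$ and the log partition function has $L^1$ fluctuations $o(s_N^2)$, uniformly for $x_n\in[0,3]$. Then the error in each Ghirlanda–Guerra identity tends to zero on average over $x$. (The proof in [16] uses only that all configurations have equal norm.)

If a limiting overlap array satisfies these identities, its off-diagonal part is a limit in law of the arrays of finite Ruelle cascades with overlaps in $[0,1]$.

**(F4) Cascades [16, Theorem 2.9; 17].** Consider a finite cascade whose overlap has distribution function $\chi$. Give each replica independent extra noise so that self-overlaps equal one. Let $z$ be a Gaussian field with covariance $R$, and let $U$ be Lipschitz. The Parisi recursion and Itô's formula give a Brownian motion $B$ and a bounded adapted process $b$ with

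$$\mathbb E\log\langle e^{U(z)}\rangle=\mathbb E\Big[U\Big(B_1+\int_0^1\chi b\,ds\Big)-\frac12\int_0^1\chi b^2ds\Big].$$

For a centered Gaussian field $\mathsf y$ with covariance $\Gamma(R)$, the recursion gives $\mathbb E\log\langle e^{\mathsf y}\rangle=\frac12\int_0^1\chi\,\Gamma'\,ds$.

### VII.1 Constructing solutions

**Proposition 1.** *Let $f(K,h)\ge(K-h)_+$ be Lipschitz, and let $\rho\in(0,1]$ satisfy*

$$\alpha\,\mathbb Ef^2<\rho^2u^2,\qquad \rho^2\mathcal D\;\mathbb E(\partial_hf)^2<\mathbb Ef^2.\tag{7}$$

*For every $\epsilon>0$, boundedly many steps of (5) w.h.p. give $w\in\Sigma_N(\epsilon)$ with $\|(K-Gw)_+\|\le\epsilon\sqrt N$. If $W\ge0$, one can take $w\ge0$.*

*Proof.* Let $Y$ be another independent standard normal. The variable $T(A,\rho Z+\sqrt{1-\rho^2}\,Y)$ has joint law $\Pi$ with $A$. Its correlation with $Z$ is $\rho u$, and its mean-square $z$-derivative is $\rho^2\mathcal D$.

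Truncate its Hermite expansion, approximate the coefficients by smooth functions of $a$, and cut off. This gives a bounded Lipschitz $F$ with $\mathbb EF^2=1$ that approximates the variable and its $z$-derivative arbitrarily well in $L^2$. By (7) we can arrange

$$bc>1,\qquad \tau:=\mathbb E(\partial_zF)^2\,\mathbb E(\partial_hf)^2/\mathbb Ef^2<1 .$$

All variances in (F2) equal one. Applying (6) to $F$ and then to $f$ gives

$$\mathbb E(h^{n+1}-h^n)^2\le\tau\,\mathbb E(h^n-h^{n-1})^2 .$$

On the other hand, coordinatewise,

$$Gw^n=h^n+bc\,f(K,h^{n-1})\ge K+h^n-h^{n-1}.$$

So the violation divided by $\sqrt N$ is arbitrarily small for a large fixed $n$. The empirical law of $(a_i,w_i^n)$ tends to that of $(A,F)$, which is arbitrarily close to $\Pi$.

Finally, take the positive part if $W\ge0$, and rescale to norm $\sqrt N$. These changes are an arbitrarily small fraction of $\sqrt N$, and $\|G\|=O(1)$ w.h.p. ∎

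**Lemma 1 (removing violations).** *Let $X=G+va^\top/N$, where $v=0$, or $\|a\|^2=N$ and the $v_\mu$ are i.i.d. with a fixed square-integrable law. There is $\eta>0$ such that the following holds w.h.p. Whenever $0<\epsilon\le\eta\delta$ and $\|(\kappa+2\delta-Xw)_+\|\le\epsilon\sqrt N$, some $x\ge0$ with $\|x\|\le2\epsilon\sqrt N$ satisfies $X(w+x)\ge\kappa+\delta$.*

*Proof.* Let $\mathcal U=\{\lambda:\|\lambda\|=1,\ \|\lambda\|_1\le\eta\sqrt N\}$. For any vector $h$ and any $r>0$,

$$\sup_{\mathcal U}|\lambda\cdot h|\le r\eta\sqrt N+\|(|h|-r)_+\| .$$

Choose $r$ large and then $\eta$ small. The right side is then at most $\sqrt N/20$, in mean and w.h.p., both for standard normal $h$ and for $h=v$.

Apply (F1) with $\mathcal V$ the nonnegative unit vectors. Gaussian concentration then gives, w.h.p.,

$$\min_{\mathcal U}\|(X^\top\lambda)_+\|\ge\tfrac1{\sqrt2}-\tfrac1{10}-o(1)>\tfrac12 .$$

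Put $e=\kappa+\delta-Xw$. A unit vector $\lambda\ge0$ has $\lambda\cdot e\le\epsilon\sqrt N-\delta\|\lambda\|_1$. Hence either $\lambda\cdot e\le0$ or $\lambda\in\mathcal U$. In both cases,

$$\lambda\cdot e\le2\epsilon\sqrt N\,\|(X^\top\lambda)_+\|=\max\{\lambda\cdot Xx:\ x\ge0,\ \|x\|\le2\epsilon\sqrt N\}.$$

The minimax theorem, with $\lambda$ ranging over the simplex, gives one such $x$ with $Xx\ge e$. ∎

**Proof of Theorem 2 and of the lower bounds in Theorem 1.** Suppose (7) holds for $K=\kappa$. By continuity it holds at margin $\kappa+2\delta$, with $f(h-2\delta)$, for some $\delta>0$. Apply Proposition 1 with a tolerance much smaller than $\delta$ and $\epsilon$. Then find the shortest $x$ allowed by Lemma 1, which is a convex quadratic program. Rescaling $w+x$ to norm $\sqrt N$ leaves the margin at least $\kappa$ and gives a point of $\Sigma_N(\epsilon)$.

For Theorem 2 and part (a), take $f=(\kappa-h)_+$ and $\alpha/\alpha_{\rm RS}<\rho^2<\min\{1,1/\Lambda\}$.

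For part (c), take $\rho=1$ and $f=\max\{0,\ (\kappa-h+r)/2,\ \kappa-h\}$. Then

$$\nu^2\le\mathbb Ef^2\le\nu^2+r^3,\qquad \mathbb Ef'^2=\Phi(\kappa)-\tfrac12\varphi(\kappa)r+O(r^2).$$

With $r=3(\Lambda-1)\Phi(\kappa)/\varphi(\kappa)$, the second inequality in (7) holds once $\Lambda-1$ is small in terms of $\kappa$. Thus $\alpha_-\ge u^2/(\nu^2+r^3)$. For larger $\Lambda$, enlarging $C_\kappa$ makes the claim trivial. ∎

### VII.2 Comparison with a mixed spin glass

Let $\lambda(K,h)$ take values in $[0,L]$. Put

$$\Gamma(r)=\int_0^r\mathbb E[\lambda(K,H)\lambda(K,H_s)]\,ds .$$

Its Taylor coefficients are nonnegative, so there is a centered Gaussian process $\mathcal H$ on any finite subset of the sphere with covariance $N\Gamma(R)$.

**Lemma 2.** *For nonempty finite subsets $\Omega_N$ of the sphere with $\log|\Omega_N|=O(N)$,*

$$\frac LN\,\mathbb E\min_{\Omega_N}\sum_\mu\big(K_\mu-(Gw)_\mu\big)_+\ \ge\ \alpha\,\mathbb E[\lambda(K,H)(K-H)]-\frac{\sqrt\alpha}N\,\mathbb E\max_{\Omega_N}\mathcal H-o(1).$$

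*Proof.* Fix $\beta>0$ and let $U(K,z)=-\beta L(K-z)_+$. Let the $\mathsf y_\mu$ be independent centered Gaussian processes with covariance $\beta^2\Gamma(R)$. For $0\le j\le P$, let $\mathcal A_j$ be the expected log partition function on $\Omega_N$ of

$$\sum_{\mu\le j}U\big(K_\mu,(Gw)_\mu\big)+\sum_{\mu>j}\mathsf y_\mu(w),$$

perturbed as in (F3) with $s_N=N^{3/8}$. The perturbation changes $\mathcal A_j$ by $O(s_N^2)=o(N)$. We claim that

$$\limsup_N\max_j\,(\mathcal A_j-\mathcal A_{j-1})\le\beta\,\mathbb E[\lambda(K,H)(H-K)].\tag{8}$$

*Reduction to cascades.* Let $\langle\cdot\rangle$ be the Gibbs measure with term $j$ omitted. Then

$$\mathcal A_j-\mathcal A_{j-1}=\mathbb E\log\langle e^{U(K,z)}\rangle-\mathbb E\log\langle e^{\mathsf y}\rangle,\tag{9}$$

where $K$, $z$ and $\mathsf y$ are independent of that measure. By the Gaussian Poincaré and Efron–Stein inequalities, its log partition function has variance $O(N)$, uniformly in $j$ and $x$. So (F3) applies.

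Suppose (8) fails by a fixed amount along some sequence $j_N$. By Jensen's inequality, (9) is bounded uniformly in $x$. A fixed excess therefore occurs on a set of $x$ whose probability is bounded below. We can thus choose $x=x_N$ and a subsequence along which the excess persists and the overlap array converges to one satisfying the Ghirlanda–Guerra identities.

Let $V$ be either exponent in (9), and let $w^1,\dots,w^n$ be replicas. For every Gibbs measure,

$$\mathbb E\Big|\log\langle e^V\rangle-\log\frac1n\sum_{l\le n}e^{V(w^l)}\Big|\le\frac C{\sqrt n}.$$

This follows from $|\log x-\log y|\le|x-y|(1/x+1/y)$, Cauchy–Schwarz, Jensen and $\mathbb Ee^{\pm2V}\le C$.

Given the replicas, the expectation of the second logarithm is a bounded continuous function of their overlap matrix, whose diagonal is one. By (F3), the limit of (9) is therefore approximated arbitrarily well by its values on the finite cascades of (F4). It suffices to bound those values.

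*The bound on cascades.* Apply (F4) given $K$. Write $\lambda_1=\lambda(K,B_1)$ and $\lambda_s=\mathbb E[\lambda_1\mid K,B_s]$, so that $\mathbb E\lambda_s^2=\Gamma'(s)$. Since $0\le\lambda_1\le L$, we have $U(K,z)\le\beta\lambda_1(z-K)$ for all $z$. Because $b$ is adapted,

$$\begin{aligned}\mathbb E\log\langle e^{U}\rangle&\le\beta\,\mathbb E[\lambda_1(B_1-K)]+\int_0^1\chi\,\mathbb E\big[\beta\lambda_sb_s-\tfrac12b_s^2\big]ds\\&\le\beta\,\mathbb E[\lambda_1(B_1-K)]+\frac{\beta^2}2\int_0^1\chi\,\Gamma'\,ds .\end{aligned}$$

The last term equals $\mathbb E\log\langle e^{\mathsf y}\rangle$. This proves (8).

*Conclusion.* Sum (8) over $j$. The process $\sum_\mu\mathsf y_\mu$ has the law of $\beta\sqrt{P/N}\,\mathcal H$, and a log partition function exceeds the maximum by an amount in $[0,\log|\Omega_N|]$. Divide by $\beta N$, let $N\to\infty$, and then let $\beta\to\infty$. ∎

### VII.3 One step of replica symmetry breaking

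Let $\mathcal C$ be the set of laws of $(A,Z,W)$ in which $(A,W)\sim\Pi$ and $Z$ is standard normal and independent of $A$. Put

$$M(r)=\sup_{\mathcal C}\big\{\mathbb E[ZW]+r\,\|W-T(A,Z)\|_{L^2}\big\}.$$

**Lemma 3.** *As $r\downarrow0$, $M(r)=u+o(r)$. If $T$ is $\ell$-Lipschitz in $z$, then $M(r)\le u+\ell r^2/2$.*

*Proof.* The set $\mathcal C$ is weakly compact, and both terms are continuous on it. For the second term, approximate $T$ in $L^2$ by bounded continuous functions, using that the law of $(A,Z)$ is fixed.

Given $A$, the monotone coupling is the unique maximizer of $\mathbb E[ZW]$. Hence $\mathbb E[ZW]\le u$, with equality only for $W=T(A,Z)$. The norm is at most 2, so maximizers for $M(r)$ have $\mathbb E[ZW]\ge u-2r$. By compactness, their distance to $T(A,Z)$ tends to zero. This gives the first claim.

For the second claim, write $W=T(A,Z')$ with $Z'$ standard normal and independent of $A$. The convex primitive $\psi$ of $T(A,\cdot)$ satisfies

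$$\psi(Z)\ge\psi(Z')+W(Z-Z')+\frac{(T(A,Z)-W)^2}{2\ell}.$$

Taking expectations gives $\mathbb E[ZW]\le u-\|W-T(A,Z)\|_{L^2}^2/(2\ell)$. Maximize over the value of the norm. ∎

Fix an $\epsilon\sqrt N$-net of the sphere with $e^{O(N)}$ points. Let $\Omega_N(\epsilon)$ consist of its points with $d(\hat\Pi_w,\Pi)\le2\epsilon$. Every point of $\Sigma_N(\epsilon)$ is within $\epsilon\sqrt N$ of $\Omega_N(\epsilon)$, so we may assume the latter is nonempty.

**Lemma 4.** *Suppose $\Gamma$ is convex on $[-1,1]$ with $\Gamma'(1)=1$. Let $0<s<1$, $t=\Gamma'(s)<1$ and $m>0$. Then*

$$\limsup_{\epsilon\to0}\limsup_N\frac1N\,\mathbb E\max_{\Omega_N(\epsilon)}\mathcal H\le M\big(mI(t)\big)+\frac m2\int_t^1k(v)\,dv-\frac m2\int_s^1r\,d\Gamma'(r).$$

*Proof. Step 1: the one-step bound.* Define

$$\theta(r)=r\Gamma'(r)-\Gamma(r),\qquad \Theta(x)=\max_{\Omega_N(\epsilon)}w\cdot x,\qquad \Psi(v,x)=\frac1m\log\mathbb E\,e^{m\Theta(x+\sqrt{1-v}\,g)} .$$

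Let $(\eta_j)$ be a Poisson process of intensity $me^{-m\eta}d\eta$. With independent standard normal scalars $y_j$ and vectors $g_j$, compare

$$\mathcal H(w)+\sqrt{N\theta(s)}\,y_0+\sqrt{N(\theta(1)-\theta(s))}\,y_j\qquad\text{and}\qquad w\cdot\big(\sqrt t\,g_0+\sqrt{1-t}\,g_j\big).$$

Their variances agree. The difference of their covariances is $N[\Gamma(R)+\theta(r)-R\,\Gamma'(r)]$, with $r=1$ for equal indices $j$ and $r=s$ otherwise. This is nonnegative by convexity.

Add $\eta_j$ to both processes and apply Slepian's inequality, first to finitely many $j$ and then by monotone convergence. For i.i.d. marks $V_j$, the maximum $\max_j(\eta_j+V_j)$ has the law of $\max_j\eta_j+m^{-1}\log\mathbb Ee^{mV}$. Therefore

$$\mathbb E\max\mathcal H\le\mathbb E\,\Psi(t,\sqrt t\,g_0)-\frac{mN}2\int_s^1r\,d\Gamma'(r).\tag{10}$$

*Step 2: reduction to one coordinate.* The function $\Psi$ has bounded gradient and solves

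$$\partial_v\Psi+\tfrac12\Delta\Psi+\tfrac m2\|\nabla\Psi\|^2=0 .$$

Let $\mathbf B$ be Brownian motion in $\mathbb R^N$. Run $d\mathbf X=m\mathbf b\,dv+d\mathbf B$ from $\mathbf X_t=\mathbf B_t$, with $\mathbf b_v=\nabla\Psi(v,\mathbf X_v)$. Itô's formula gives

$$\mathbb E\Psi(t,\mathbf B_t)=\mathbb E\Big[\Theta\Big(\mathbf B_1+m\int_t^1\mathbf b\,dv\Big)-\frac m2\int_t^1\|\mathbf b\|^2dv\Big].$$

Let $\mathbf w$ attain this maximum $\Theta$, and choose an independent uniform coordinate $i$. Write $a,w,B,b$ for the $i$-th coordinates. Let $\mathcal F_v$ be generated by $i$ and by $\mathbf B$ up to time $v$. Since $b$ is adapted, completing the square gives

$$\frac1N\,\mathbb E\Psi(t,\mathbf B_t)\le\mathbb E[wB_1]+\frac m2\int_t^1\mathbb E\big(\mathbb E[w\mid\mathcal F_v]\big)^2dv.\tag{11}$$

*Step 3: the limit.* Let $\tilde T$ be a bounded Lipschitz approximation to $T$. Let $e_v$ be the $L^2$ distance from $\tilde T(a,B_1)$ to the $\mathcal F_v$-measurable variables, and put $x=\|w-\tilde T(a,B_1)\|_{L^2}$. The distance from $w$ to that subspace is at least $(e_v-x)_+$. Since $\mathbb Ew^2=1$,

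$$\mathbb E\big(\mathbb E[w\mid\mathcal F_v]\big)^2\le1-e_v^2+2e_vx .$$

Take any sequence with $N\to\infty$ and $\epsilon\to0$. Along a subsequence, the law of $(a,B_1,w)$ converges to an element of $\mathcal C$. Uniform integrability gives

$$\mathbb E[wB_1]\to\mathbb E[ZW],\qquad x\to\|W-\tilde T(A,Z)\|_{L^2}.$$

Also $e_v^2\to\mathbb E\operatorname{Var}(\tilde T(A,B_1)\mid A,B_v)$, which tends to $1-k(v)$ as $\tilde T\to T$ in $L^2$. So the upper limit of (11) is at most $M(mI(t))+\frac m2\int_t^1k$. Combine this with (10). ∎

### VII.4 Excluding loads

**Proposition 2.** *Suppose that, for some $t\in(p(0),1)$ and $m>0$,*

$$\sqrt\alpha\,\nu>M\big(mI(t)\big)-\frac m2J(t).\tag{12}$$

*Then for some $\epsilon>0$, w.h.p. every $w\in\Sigma_N(\epsilon)$ has $\|(K-Gw)_+\|\ge\epsilon\sqrt N$.*

*Proof.* Let $\lambda_n$ be $\min\{(K-h)_+,n\}$ normalized in $L^2$, and let $\Gamma_n$ be the associated covariance. Then $\Gamma_n'(1)=1$. Moreover,

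$$\Gamma_n''(s)=\mathbb E[\partial_h\lambda_n(K,H)\,\partial_h\lambda_n(K,H_s)]>0\quad\text{for }|s|<1,$$

so $\Gamma_n$ is strictly convex.

As $n\to\infty$, we have $\Gamma_n'\to p$ uniformly and $\mathbb E[\lambda_n(K,H)(K-H)]\to\nu$. For $s_n=(\Gamma_n')^{-1}(t)$, it follows that

$$\int_{s_n}^1r\,d\Gamma_n'(r)\to\int_t^1p^{-1}(v)\,dv .$$

Fix $n$ large. Lemmas 2 and 4 and (12) give $c>0$ such that, for all small $\epsilon$ and then all large $N$,

$$\mathbb E\min_{\Omega_N(\epsilon)}\sum_\mu\big(K_\mu-(Gw)_\mu\big)_+\ge cN .$$

The minimum has variance $O(N)$, again by the Poincaré and Efron–Stein inequalities. Passing from the net to $\Sigma_N(\epsilon)$ costs at most $\sqrt P\,\|G\|\,\epsilon\sqrt N=O(\epsilon N)$ w.h.p. Take $\epsilon$ small in terms of $c$, and apply Cauchy–Schwarz. ∎

**Proof of the upper bounds in Theorem 1.** By Lemma 3, the right side of (12) is

$$u-\tfrac m2J(t)+o(m)\qquad(m\downarrow0).$$

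Hence every $\alpha>u^2/\nu^2$ is excluded, which completes (a).

As $v\uparrow1$,

$$\frac{p^{-1}(v)-k(v)}{1-v}\longrightarrow\mathcal D-\frac1{p'(1)}=\frac{\Lambda-1}{p'(1)},$$

including when $\mathcal D=\infty$. If $\Lambda>1$, then $J(t)>0$ for $t$ near 1. Also $u>0$, because $T$ is increasing and not constant in $z$. For small $m$, (12) therefore excludes a load strictly below $\alpha_{\rm RS}$. This proves (b).

In the Lipschitz case, the right side of (12) is at most $u+\ell m^2I^2/2-mJ/2$. Taking $m=J/(2\ell I^2)$ gives (4). ∎

### VII.5 Proof of Theorem 3

Let $X$ have rows $\zeta^\mu\xi^\mu/\sqrt N$, and put $\mathbf S=Xa$. The labels do not depend on the components of the patterns orthogonal to $a$. So we may write

$$X=G+(\mathbf S-Ga)a^\top/N,$$

with $G$ Gaussian as before and independent of $\mathbf S$.

*One coupling.* Fix $\Pi$ with $|R|<1$, and put

$$w'=\frac{w-Ra}{\sqrt{1-R^2}},\qquad K_\mu=\frac{\kappa-RS_\mu}{\sqrt{1-R^2}} .$$

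Then

$$Xw-\kappa=\sqrt{1-R^2}\,(Gw'-K)+(a\cdot w/N-R)(\mathbf S-Ga).$$

All second moments are fixed to one. Hence $\hat\Pi_w\to\Pi$ implies $a\cdot w/N\to R$ and $\|w'\|^2/N\to1$, and the last term is then $o(\sqrt N)$.

Propositions 1 and 2 thus apply to the law of $(A,(W-RA)/\sqrt{1-R^2})$ with margins $K_\mu$. For this problem, the two quantities in (2) are exactly $\alpha_{\rm RS}(\Pi)$ and $\Lambda(\Pi)$. The argument of Section VII.4 gives two conclusions:

- At every load above $\alpha_{\rm RS}(\Pi)$, some neighborhood of $\Pi$ w.h.p. contains no solution.
- If $\Lambda(\Pi)>1$, the same holds at some load below $\alpha_{\rm RS}(\Pi)$.

If $\Lambda(\Pi)\le1$, Proposition 1 at a slightly larger margin, followed by Lemma 1, gives solutions at every load below $\alpha_{\rm RS}(\Pi)$.

If $|R|=1$, then $u=0$. Near such a coupling $Xw=R\,\mathbf S+o(\sqrt N)$, while $\mathbb E(\kappa-RS)_+^2>0$. So a neighborhood contains no solution at any positive load.

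*All couplings.* The couplings form a compact set, on which $u$ is upper semicontinuous. The denominator $\mathbb E(\kappa-Y_R)_+^2$ is positive and continuous in $R$. So the maximum $\alpha_g$ is attained, and it is positive because the product coupling has $u>0$. A maximizer with $\Lambda\le1$ gives $\alpha_-\ge\alpha_g$.

For the upper bounds, give each coupling a solution-free open neighborhood at a suitable load. That load can be any prescribed number above $\alpha_g$. It can be taken below $\alpha_g$ unless the coupling is a maximizer with $\Lambda\le1$.

Choose a finite subcover and the largest of its loads. For small $\epsilon$ and large $N$, this cover contains $\hat\Pi_w$ for every student whose distribution is within $\epsilon$ of $q$, since all limit points are couplings. This proves $\alpha_+\le\alpha_g$, with strict inequality if every maximizer has $\Lambda>1$.

The same argument, applied to the compact set of couplings with $|R-R_*|\ge\delta$, proves the statement about overlaps. ∎
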